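# Thomae's formula for singular Z_N curves without variational formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Enolski–Grava formula for the theta constants of the curves $\mu^N=p(x)q(x)^{N-1}$, including the period determinant and the exact constant. Harnack's inequality shows that $\theta(0)^8$, divided by the fourth power of the period determinant, is a polynomial in the branch points. This polynomial can vanish only where two branch points meet, so a single limit identifies it. The other characteristics follow by evaluating one rational function at two points.

## 1. The theorem

Fix $N\ge2$ and $m\ge1$, and put $g=(N-1)m$ and $\rho=e^{2\pi\mathrm i/N}$. Let $X\subset\mathbb C^{2m+1}$ be the set of $\lambda=(\lambda_1,\dots,\lambda_{2m+1})$ with distinct entries, and put $\lambda_{2m+2}=\infty$. Set
$$p=\prod_{k=0}^m(x-\lambda_{2k+1}),\qquad q=\prod_{k=1}^m(x-\lambda_{2k}),$$
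$$V_p=\prod_{0\le k<l\le m}(\lambda_{2k+1}-\lambda_{2l+1}),\qquad V_q=\prod_{1\le k<l\le m}(\lambda_{2k}-\lambda_{2l}).$$

Let $C$ be the compact Riemann surface of $\mu^N=pq^{N-1}$. It has genus $g$. With $y=\mu/q$ its equation is $y^N=p/q$, and it has the automorphism $\sigma(x,y)=(x,\rho y)$. Let $P_i$ be the point over $\lambda_i$, for $1\le i\le 2m+2$, and write $P_\infty=P_{2m+2}$. Let $H$ be the fibre over an unbranched value $x_0$. Then
$$NP_i\sim H,\qquad \operatorname{div}y=\sum_{i\text{ odd}}P_i-\sum_{i\text{ even}}P_i. \tag{1}$$

**Cycles.** We use the homology basis of [EG]. Suppose first that $\lambda_1<\dots<\lambda_{2m+1}$ are real. Cut the sphere along the intervals $[\lambda_{2k-1},\lambda_{2k}]$, $1\le k\le m+1$. Number the sheets modulo $N$ so that $\sigma$ carries sheet $s$ to sheet $s+1$. For $1\le k\le m$, define on sheet $s$:

- $\alpha_{k,s}$, the anticlockwise loop around the first $k$ cuts;
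- $\gamma_{k,s}$, the segment from $P_{2k+1}$ to $P_{2k}$.

The cycles $\alpha_{k,s}$ and $\beta_{k,s}=\gamma_{k,s}-\gamma_{k,0}$, with $1\le s\le N-1$, form a canonical basis. For other $\lambda$ we transport this basis by continuity. Periods are then holomorphic functions on the universal cover $\widetilde X$.

**Periods.** A basis of holomorphic differentials is
$$\omega_{j,s}=\frac{x^{j-1}q^{s-1}\,dx}{\mu^s}=\frac{x^{j-1}\,dx}{q\,y^s},\qquad 1\le j\le m,\quad 1\le s\le N-1.$$
Put
$$A_s=\Big(\oint_{\alpha_{k,1}}\omega_{j,s}\Big)_{j,k=1}^m,\qquad \Omega=\prod_{s=1}^{N-1}\det A_s .$$

Let $v$ be the vector of $\alpha$-normalized differentials, $\Pi$ the period matrix, $u$ the Abel map on divisors of degree zero, and $\Delta$ the Riemann class. For $e=\epsilon+\Pi\delta$ with $\epsilon,\delta\in\mathbb R^g$, put
$$\theta[e](z)=\sum_{n\in\mathbb Z^g}\exp\big(\pi\mathrm i\,(n+\delta)\cdot\Pi(n+\delta)+2\pi\mathrm i\,(n+\delta)\cdot(z+\epsilon)\big),\qquad \theta=\theta[0].$$

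**Characteristics.** Give each index $1\le i\le 2m+2$ a colour $c_i\in\{0,\dots,N-1\}$. Call the colouring $c$ *balanced* if each colour is used by as many odd indices as even ones. In that case
$$D_c=\sum_{i\text{ odd}}(N-1-c_i)P_i+\sum_{i\text{ even}}c_iP_i-H$$
has degree $g-1$, and we put $e_c=u(D_c-\Delta)$. Let $w$ be the even $N$-periodic function on $\mathbb Z$ with $w(r)=r(N-r)$ for $0\le r\le N$, and put
$$W_c=\prod_{1\le i<j\le 2m+1}(\lambda_i-\lambda_j)^{-2(-1)^{i+j}\,w(c_i-c_j)}.$$

**Theorem.** *For the zero colouring we have $e_0=0$, and*
$$\theta(0)^4=\frac{\Omega^2}{(2\pi\mathrm i)^{2g}}\,(V_pV_q)^{N-1}. \tag{A}$$
*For every balanced $c$, the point $e_c$ is $N$-torsion, and*
$$\theta[e_c](0)^{4N}=\theta(0)^{4N}\,W_c. \tag{B}$$

**The Enolski–Grava formulas.** Let $I_1$ be a set of odd indices and $J_1$ a set of even indices, with $|I_1|+|J_1|=m+1$. Let $I_2$ and $J_2$ consist of the remaining odd and even indices. Give colour $0$ to $I_1\cup J_2$ and colour $N-1$ to $I_2\cup J_1$. This colouring is balanced, and
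$$D_c=(N-1)\sum_{i\in I_1\cup J_1}P_i-H.$$
Write $(I,J)=\prod_{i\in I,\,j\in J}(\lambda_i-\lambda_j)$, omitting factors that contain $\infty$. Then (A) and (B) give
$$\theta[e_c](0)^{4N}=\frac{\prod_{s=1}^{N-1}(\det A_s)^{2N}}{(2\pi\mathrm i)^{2mN(N-1)}}\,(V_pV_q)^{N(N-1)}\left(\frac{(I_1,J_1)(I_2,J_2)}{(I_1,I_2)(J_1,J_2)}\right)^{2(N-1)}.$$
This is the main result of Enolski and Grava, [EG, Theorem 6.1].

Their second formula, [EG, Theorem 6.2], is also a special case. In the notation of that theorem, with the Abel map based at $P_\infty$, give colour $0$ to $I_1\cup J_2$, colour $N-1$ to $I_2\cup J_1\cup\{2m+2\}$, and colour $N-2$ to $i_m$ and $j_m$.

## 2. Previous work and what is new

Thomae [T] proved the case $N=2$. Bershadsky and Radul [BR] found the analogue for nonsingular $Z_N$ curves, and Nakayashiki [Ny] proved it. There are two known approaches to the singular curves.

**The variational approach** is that of [EG]. Kopeliovich [K] extended it to cyclic covers, and Kopeliovich and Zemel [KZ] to abelian covers, up to undetermined constants. One constructs the Szegő kernel and the canonical bidifferential algebraically, expands both along the diagonal, and compares them by Fay's identity. One also computes the variation of the period determinant. Rauch's formula and the heat equation then give a differential equation for the theta constant. In [EG] the constant of integration is evaluated at the zero characteristic, by Thomae's degeneration. Matsumoto and Terasoma [MT] evaluate the constants for triple covers.

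**The elementary approach** of Eisenmann and Farkas [EF] was developed by Farkas and Zemel [FZ], who treat the present curves, and by Zemel [Z]. It identifies quotients of theta functions with algebraic functions. It yields powers of ratios of theta constants, but not the formula with the period determinant.

**What is new** is the proof of (A). It uses no Szegő kernel, bidifferential, prime form, Fay identity, Rauch formula or heat equation, and no period is ever differentiated. These are replaced by the theta transformation law and a Harnack estimate. Thomae's degeneration, which the variational proof needs anyway for the constant, now also determines the exponents.

For (B) we use the method of [EF, FZ], reduced to a single move on colourings. Keeping track of one root of unity gives the exact constant for all balanced characteristics at once. We do not treat the more general covers of [K, KZ].

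Recognizing a modular expression from its monodromy and its zeros is a classical idea, going back at least to Klein's formula for plane quartics. Nakano [Nk] recently used monodromy, Hartogs' theorem and a degeneration for one family of fourfold covers, relying on Deligne–Mostow theory at the boundary. Here Harnack's inequality supplies the extension across the boundary, for all $N$ and $m$.

Lemmas 1 and 3 below are known (see [EG, FZ]). We prove them from scratch.

## 3. Classical facts

We use three textbook facts, valid for every compact Riemann surface of positive genus; see [M, Ch. II, §§2, 3, 5] and [I, Ch. V]. Let $A$ be the $g\times g$ matrix of $\alpha$-periods of a basis $(\omega_a)$ of holomorphic differentials, with rows indexed by the differentials. Let $Y=\operatorname{Im}\Pi$.

**(F1) Bilinear relations.** The matrix $A$ is invertible and $Y$ is positive definite. The Gram matrix $G=\big(\frac{\mathrm i}{2}\int_C\omega_a\wedge\overline{\omega_b}\big)$ equals $AYA^*$.

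**(F2) Riemann's theorem.** The Riemann class $\Delta$ is the unique class of degree $g-1$ such that, for all $D$ of degree $g-1$,
$$\theta(u(D-\Delta))\neq0\iff h^0(D)=0.$$
It varies continuously with the marked curve. If $h^0(D)=0$ and $Q\in C$, the zeros of $P\mapsto\theta\big(\int_Q^Pv-u(D-\Delta)\big)$ form the unique effective divisor equivalent to $D+Q$.

**(F3) Transformation law.** Let primes refer to a second canonical homology basis, and let $z,z'$ be the two normalized coordinate vectors of a point of $H^0(C,K_C)^*$. Then
$$\theta(z';\Pi')^8=(\det A'/\det A)^4\exp(Q(z))\,\theta[\eta](z;\Pi)^8$$
for some quadratic form $Q$ and half-period $\eta$. If $\Delta'=\Delta$, comparison of zeros shows that $\eta$ is a period. Hence *two canonical bases with the same Riemann class give the same value of $\theta(0)^8/(\det A)^4$.*

We also use identities that follow directly from the series. For $n,n'\in\mathbb Z^g$ and $h=\epsilon_h+\Pi\delta_h$,
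$$\theta[-e](0)=\theta[e](0),\qquad \theta[e+n+\Pi n']=\exp(2\pi\mathrm i\,\delta\cdot n)\,\theta[e], \tag{2}$$
$$\theta[e](z+h)=\exp\big(-\pi\mathrm i\,\delta_h\cdot\Pi\delta_h-2\pi\mathrm i\,\delta_h\cdot(z+\epsilon_h+\epsilon)\big)\,\theta[e+h](z). \tag{3}$$
In particular, if $e$ is $N$-torsion then $\theta[e]^N$ does not depend on its lift to $\mathbb C^g$.

From now on $A$ and $G$ refer to the basis $\omega_{j,s}$. Since $\sigma^*\omega_{j,s}=\rho^{-s}\omega_{j,s}$, the matrix $A$ consists of the blocks $\rho^{-s(t-1)}A_s$, for $1\le s,t\le N-1$. The Vandermonde matrix $(\rho^{-s(t-1)})$ is invertible, so
$$\det A=K_{N,m}\,\Omega \tag{4}$$
for a nonzero constant $K_{N,m}$.

Every holomorphic differential has the form $\omega=\sum_s f_s(x)\,dx/(qy^s)$, with polynomials $f_s$ of degree less than $m$. Summing over the sheets removes the cross terms in $\omega\wedge\overline\omega$. So the Hermitian form $G$ is
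$$\frac{\mathrm i}{2}\int_C\omega\wedge\overline\omega=N\sum_{s=1}^{N-1}\int_{\mathbb C}\frac{|f_s(x)|^2\,d^2x}{|p(x)|^{2s/N}\,|q(x)|^{2-2s/N}}. \tag{5}$$

## 4. Three lemmas

**Lemma 1.** *If $c$ is balanced, then $h^0(D_c)=0$.*

*Proof.* The space $H^0(D_c)$ is $\sigma$-stable. If it is nonzero, it contains an eigenfunction $r(x)y^{-s}$ with $r\ne0$ rational. By (1), the order of $r$ at $\lambda_i$ is at least $\lfloor(s+c_i)/N\rfloor$ for odd $i$, and at least $-\lfloor(s+c_i)/N\rfloor$ for even $i$. These bounds sum to zero because $c$ is balanced. Moreover $r$ vanishes at $x_0$ and has no poles away from the $\lambda_i$. So $r$ has more zeros than poles, which is impossible. ∎

**Lemma 2 (Thomae's degeneration).** *Fix real numbers $\lambda_2<\lambda_4<\dots<\lambda_{2m}<\lambda_{2m+1}$, and put $\lambda_{2k-1}=\lambda_{2k}-t$ for $1\le k\le m$. As $t\downarrow0$,*
$$\Omega^2(V_pV_q)^{N-1}\to(2\pi\mathrm i)^{2g}\qquad\text{and}\qquad\theta(0)\to1 .$$

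*Proof.* The $\alpha$-loops can be kept fixed in the $x$-plane. On those of sheet 1, $y$ tends uniformly to a branch $y_0$ of $(x-\lambda_{2m+1})^{1/N}$ that is holomorphic off $[\lambda_{2m+1},\infty)$. By the residue theorem,
$$(A_s)_{jk}\to2\pi\mathrm i\sum_{l\le k}\frac{\lambda_{2l}^{\,j-1}}{q'(\lambda_{2l})\,y_0(\lambda_{2l})^s}.$$
Take differences of consecutive columns. Vandermonde's determinant and the identity $\prod_l q'(\lambda_{2l})=\pm V_q^2$ give
$$\det A_s\to\pm(2\pi\mathrm i)^m\,V_q^{-1}\prod_{l=1}^m y_0(\lambda_{2l})^{-s}.$$
Put $U=\prod_{l=1}^m(\lambda_{2l}-\lambda_{2m+1})$. Since $2\sum_s s=N(N-1)$, we get $\Omega^2\to(2\pi\mathrm i)^{2g}(V_q^2U)^{1-N}$. Also $V_p\to V_qU$. This proves the first limit.

Next, the least eigenvalue of $G$ tends to infinity. Otherwise, choose a sequence $t\to0$ and a convergent sequence of unit coefficient vectors along which (5) stays bounded. Fatou's lemma gives polynomials $f_s$ of degree less than $m$, not all zero, with
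$$\int_{\mathbb C}|f_s/q|^2\,|x-\lambda_{2m+1}|^{-2s/N}\,d^2x<\infty .$$
Each $f_s$ must then vanish at all $m$ roots of $q$, a contradiction.

Since $A$ stays bounded and $G=AYA^*$, the least eigenvalue of $Y$ also tends to infinity. Hence $|\theta(0)-1|\le\sum_{n\ne0}\exp(-\pi\, n\cdot Yn)\to0$. ∎

**Abel images of the branch points.** Identify each path with the integral of $v$ along it. The basis cycles $\alpha_{k,s}$ become the unit vectors, and the $\beta_{k,s}$ become the columns of $\Pi$. Put
$$a_k=\frac1N\sum_{s=1}^{N-1}s\,\alpha_{k,s},\qquad b_k=\frac1N\sum_{s=1}^{N-1}\beta_{k,s}.$$

Let $\kappa_{k,s}$ be the sum of the upper edges of the first $k$ cuts on sheet $s$, oriented from left to right. An anticlockwise turn about the left end of a cut multiplies $y$ by $\rho$. So the lower edges on sheet $s$ are the upper edges on sheet $s+1$, and
$$\alpha_{k,s}=\kappa_{k,s+1}-\kappa_{k,s}.$$
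No nonzero holomorphic differential is $\sigma$-invariant, so $\sum_{s\bmod N}\kappa_{k,s}=\sum_{s\bmod N}\gamma_{k,s}=0$. Substituting into the definitions gives
$$a_k=\kappa_{k,0},\qquad b_k=-\gamma_{k,0}. \tag{6}$$
These relations persist when the paths are transported over $\widetilde X$.

Thus $a_k$ represents $u\big(\sum_{j\le k}(P_{2j}-P_{2j-1})\big)$, and $b_k$ represents $u(P_{2k+1}-P_{2k})$. Using (1), we obtain
$$u(P_{2k}-P_\infty)=a_k-b_k-b_{k+1}-\dots-b_m\qquad(1\le k\le m). \tag{7}$$
Consequently every $u(P_i-P_j)$ has a lift in the group $\Gamma\subset\mathbb C^g$ generated by the $a_k$ and $b_k$. Elements of $\Gamma$ have characteristics in $\frac1N\mathbb Z^g$. Since $\sum_{s=1}^{N-1}s/N^2=(N-1)/(2N)$, we also have
$$2N\,\delta'\cdot\epsilon\in\mathbb Z\qquad\text{whenever }\ \epsilon+\Pi\delta,\ \epsilon'+\Pi\delta'\in\Gamma. \tag{8}$$

**Lemma 3.** *We have*
$$\Delta\sim(N-1)\sum_{i\text{ even}}P_i-H\sim(N-1)\sum_{i\text{ odd}}P_i-H=D_0 .$$

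*Proof.* The second equivalence follows from (1). By Lemma 2, the holomorphic function $\theta(0)$ is nonzero on a dense subset of $\widetilde X$. By continuity we may therefore assume $\theta(0)\ne0$. By (F2), the zero divisor $Z$ of $\theta(\int_{P_\infty}^Pv)$ then has degree $g=(N-1)m$, and $Z\sim\Delta+P_\infty$.

It suffices to show that $Z$ contains each of $P_2,P_4,\dots,P_{2m}$ at least $N-1$ times. Indeed, this forces $Z=(N-1)(P_2+P_4+\dots+P_{2m})$, and $NP_\infty\sim H$.

The automorphism $\sigma$ acts linearly on $\mathbb C^g$ by $S:\int_\gamma v\mapsto\int_{\sigma\gamma}v$. It preserves the group generated by the $\alpha$-cycles, so $S\in GL_g(\mathbb Z)$. It also preserves the group generated by the $\beta$-cycles, and the intersection form, so $S\Pi=\Pi S^{-T}$. The substitution $n\mapsto S^{-T}n$ in the theta series now gives
$$\theta[Se](Sz)=\theta[e](z).$$

Take $e=a_k-b_k-\dots-b_m$. By (6),
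$$Sa_k-a_k=\alpha_{k,0}=-\sum_{s=1}^{N-1}\alpha_{k,s},\qquad Sb_j-b_j=-\beta_{j,1}.$$
The entries $\delta_{k,s}$ of the characteristic of $e$ all equal $-1/N$, so (2) gives $\theta[Se]=\rho^{N-1}\theta[e]$. Hence the function $\psi(P)=\theta[e](\int_{P_{2k}}^Pv)$, defined near $P_{2k}$, satisfies $\psi(\sigma P)=\rho\,\psi(P)$.

Now $\sigma$ multiplies the local coordinate $1/y$ at $P_{2k}$ by $\rho^{-1}$. So the order of $\psi$ at $P_{2k}$ is congruent to $-1$ modulo $N$, and is therefore at least $N-1$. By (3) and (7), this order is the multiplicity of $P_{2k}$ in $Z$. ∎

Lemmas 1 and 3, together with (F2), show that for every balanced $c$, everywhere on $\widetilde X$,
$$e_c=u(E_c),\quad\text{where } E_c=\sum_i(-1)^ic_iP_i,\qquad\text{and}\qquad\theta[e_c](0)\ne0. \tag{9}$$
In particular $e_0=0$, each $e_c$ is $N$-torsion, and $\theta(0)$ never vanishes.

## 5. Proof of (A)

Consider the nowhere vanishing holomorphic function
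$$F=\theta(0)^8/\Omega^4$$
on $\widetilde X$.

**Step 1: $F$ is single-valued and symmetric.** Two points of $\widetilde X$ with the same $p$ and $q$ give the same curve and the same differentials $\omega_{j,s}$. By Lemma 3, their homology bases have the same Riemann class. By (F3) and (4), they give the same value of $F$. So $F$ is a function on $X$, symmetric in the roots of $p$ and in the roots of $q$.

**Step 2: $F$ extends holomorphically to $\mathbb C^{2m+1}$.** Work near a point that lies on exactly one hyperplane $\lambda_i=\lambda_j$. Fix all coordinates except $\lambda_i$. For a small $r>0$, write
$$\lambda_i-\lambda_j=t=r\exp(-\zeta),\qquad\operatorname{Re}\zeta>0,$$
and lift this half-plane to $\widetilde X$.

For every real vector $n\ne0$, the function $n\cdot Y(\zeta)n$ is positive and harmonic. Harnack's inequality in the half-plane therefore gives
$$M^{-1}Y(1)\le Y(\zeta)\le M\,Y(1),\qquad M=\frac{(|\zeta+1|+|\zeta-1|)^2}{4\operatorname{Re}\zeta}.$$
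Each $t$ is attained with $|\operatorname{Im}\zeta|\le\pi$, and then $M=O(\log(1/|t|))$ as $t\to0$. The lower bound on $Y$ gives
$$|\theta(0)|\le\sum_{n\in\mathbb Z^g}\exp\big(-\pi\,n\cdot Y(1)n/M\big)=O(M^{g/2}).$$

On the disc $|x|\le1$, both $|p|$ and $|q|$ are bounded above uniformly in $t$. Restricting the integrals in (5) to this disc shows that $G$ is bounded below by a fixed positive definite matrix. So (F1) and the upper bound on $Y$ give
$$|\det A|^{-2}=\det Y/\det G=O(M^g).$$

By (4), it follows that $F=O(M^{6g})=O(\log^{6g}(1/|t|))$. The Laurent series of $F$ in $t$ therefore has no negative powers. This holds for each value of the other coordinates, so $F$ extends holomorphically across the hyperplane near the chosen point. The points that lie on two or more hyperplanes form an analytic set of codimension two, and $F$ extends across it by Hartogs' theorem.

**Step 3: $F$ is a product of differences.** For $\tau>0$, the map $(x,y)\mapsto(\tau x,\tau^{1/N}y)$ identifies the marked curves at $\lambda$ and $\tau\lambda$. It multiplies each $\omega_{j,s}$ by a fixed power of $\tau$. So the entire function $F$ is homogeneous, and its Taylor series shows that it is a polynomial.

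This polynomial has no zeros on $X$, so its irreducible factors are among the $\lambda_i-\lambda_j$. By the symmetry in Step 1,
$$\frac{F}{(V_pV_q)^{2(N-1)}}=K\,V_p^{\,a}\,V_q^{\,b}\,R^{\,d},\qquad R=\prod_{k=1}^m p(\lambda_{2k}),$$
for a constant $K\ne0$ and integers $a,b,d$. When $m=1$ we have $V_q=1$, and we take $b=0$.

**Step 4: the exponents and the constant.** In the limit of Lemma 2, the left side tends to $(2\pi\mathrm i)^{-4g}$. On the right, $R\to0$, while $V_q$ is fixed and $V_p\to V_qU\neq0$. Hence $d=0$, and
$$K\,V_q^{\,a+b}\prod_{l=1}^m(\lambda_{2l}-\lambda_{2m+1})^a=(2\pi\mathrm i)^{-4g}$$
for all real $\lambda_2<\lambda_4<\dots<\lambda_{2m}<\lambda_{2m+1}$. Varying $\lambda_{2m+1}$ gives $a=0$. It follows that $b=0$ and $K=(2\pi\mathrm i)^{-4g}$.

This proves the square of (A). The ratio of the two sides of (A) is thus a constant $\pm1$ on the connected space $\widetilde X$. By Lemma 2 it is $1$. ∎

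## 6. Proof of (B)

To treat $\infty$ like the other branch points, put $\xi=1/(x-x_0)$ and $\xi_i=\xi(P_i)$. Then
$$W_c=\prod_{1\le i<j\le 2m+2}(\xi_i-\xi_j)^{-2(-1)^{i+j}\,w(c_i-c_j)}. \tag{10}$$
Indeed, $\xi_i-\xi_j=-(\lambda_i-\lambda_j)\xi_i\xi_j$ for finite branch points, and $\xi_i-\xi_{2m+2}=\xi_i$. The extra powers of $\xi_i$ cancel because $\sum_j(-1)^jw(c_i-c_j)=0$ for balanced $c$. The signs disappear because all exponents are even.

Define a *move* as follows: choose an odd index $k$ and an even index $l$ of the same colour, and lower both colours by $1$ modulo $N$. Moves preserve balance. Every balanced colouring is reached from the zero colouring by moves, as one sees by pairing the odd and even indices of each colour.

Formula (B) is trivial for $c=0$. So it suffices to show that a move $c\to c'$ satisfies
$$\big(\theta[e_{c'}](0)/\theta[e_c](0)\big)^{4N}=W_{c'}/W_c. \tag{11}$$
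Adding a constant to all colours modulo $N$ does not change $W_c$. By (1) and (9), it does not change $e_c$ either. We may therefore assume $c_k=c_l=0$.

Choose lifts $e,h\in\Gamma$ of $e_c$ and $u(P_k-P_l)$. Then $e'=e+h$ is a lift of $e_{c'}$. Consider
$$f(P)=\left(\frac{\theta[e](z)}{\theta[-e'](z)}\right)^{2N},\qquad z=\int_{P_l}^Pv .$$
By (2) and (9), neither theta function vanishes at $P_l$. Their characteristics lie in $\frac1N\mathbb Z^g$, so (2) and (3) show that $f$ is a single-valued meromorphic function on $C$.

**The divisor of $f$.** By (F2), the zeros of $\theta[e](z)$ form the unique effective divisor equivalent to $\Delta-E_c+P_l$. Likewise, the zeros of $\theta[-e'](z)$ form the unique effective divisor equivalent to $\Delta+E_c+P_k$. Lemma 3 and the relations $H\sim NP_l\sim NP_k$ exhibit these effective divisors:
$$\Delta-E_c+P_l\sim\sum_{i\text{ odd},\ i\ne k}c_iP_i+\sum_{i\text{ even},\ i\ne l}(N-1-c_i)P_i,$$
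$$\Delta+E_c+P_k\sim\sum_{i\text{ odd},\ i\ne k}(N-1-c_i)P_i+\sum_{i\text{ even},\ i\ne l}c_iP_i .$$
Put $n_i=(-1)^i(N-1-2c_i)$. Then $\operatorname{div}f=2N\sum_{i\ne k,l}n_iP_i$, and so
$$f=\text{const}\cdot\prod_{i\ne k,l}(\xi-\xi_i)^{2n_i}.$$

**Two values of $f$.** At $P_l$ take $z=0$. At $P_k$ take $z=h$ and apply (3). The quotient of the two exponential factors is $\exp(-2\pi\mathrm i\,\delta_h\cdot(\epsilon+\epsilon'))$, whose $2N$-th power is $1$ by (8). Using (2), we find
$$f(P_l)=\left(\frac{\theta[e](0)}{\theta[e'](0)}\right)^{2N},\qquad f(P_k)=\left(\frac{\theta[e'](0)}{\theta[e](0)}\right)^{2N}.$$
Dividing one by the other gives
$$\left(\frac{\theta[e'](0)}{\theta[e](0)}\right)^{4N}=\prod_{i\ne k,l}\left(\frac{\xi_k-\xi_i}{\xi_l-\xi_i}\right)^{2n_i}.$$
Since $w(c_i+1)-w(c_i)=N-1-2c_i$, formula (10) shows that the right side is $W_{c'}/W_c$. This proves (11), and with it the theorem. ∎

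## References

[BR] M. Bershadsky and A. Radul, *Fermionic fields on $Z_N$-curves*, Comm. Math. Phys. 116 (1988), 689–700.

[EF] A. Eisenmann and H. M. Farkas, *An elementary proof of Thomae's formulae*, Online J. Anal. Comb. 3 (2008).

[EG] V. Z. Enolski and T. Grava, *Thomae type formulae for singular $Z_N$ curves*, Lett. Math. Phys. 76 (2006), 187–214. Theorem numbers refer to arXiv:math-ph/0602017.

[FZ] H. M. Farkas and S. Zemel, *Generalizations of Thomae's Formula for $Z_n$ Curves*, Developments in Mathematics 21, Springer, 2011.

[I] J. Igusa, *Theta Functions*, Springer, 1972.

[K] Y. Kopeliovich, *Thomae formula for general cyclic covers of $\mathbb{CP}^1$*, Lett. Math. Phys. 94 (2010), 313–333.

[KZ] Y. Kopeliovich and S. Zemel, *Thomae formula for Abelian covers of $\mathbb{CP}^1$*, arXiv:1612.09104.

[M] D. Mumford, *Tata Lectures on Theta I*, Birkhäuser, 1983.

[MT] K. Matsumoto and T. Terasoma, *Degenerations of triple coverings and Thomae's formula*, arXiv:1001.4950.

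[Nk] R. Nakano, *The constant in Thomae-type formulas for eight points on the complex projective line*, arXiv:2609.06439.

[Ny] A. Nakayashiki, *On the Thomae formula for $Z_N$ curves*, Publ. Res. Inst. Math. Sci. 33 (1997), 987–1015.

[T] J. Thomae, *Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln algebraischer Functionen*, J. Reine Angew. Math. 71 (1870), 201–222.

[Z] S. Zemel, *Thomae formulae for general fully ramified $Z_n$ curves*, J. Anal. Math. 131 (2017), 101–158.
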